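\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\smallskip}
\numberwithin{equation}{section}

\title{Counting radial self-similar solutions of the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bfseries Abstract.}
We count the positive radial profiles of backward self-similar solutions of
$u_t=\Delta u+u^p$ in $\R^N$. Let $p_S$, $p_{JL}$, $p_L$ be the Sobolev,
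Joseph-Lundgren, and Lepin exponents. We settle the two endpoint cases: for
$p=p_L$ the constant is the only profile, and for $p=p_{JL}$ there are finitely
many profiles. For $p_S<p<p_{JL}$ we prove that every large integer is the
number of intersections with the singular solution of exactly one profile.
This uniqueness does not extend to all intersection numbers: in every
sufficiently high dimension, there are exponents $p\in(p_{JL},p_L)$ for which
two different profiles have exactly three intersections.}
\end{quote}

\emph{Key words}: Semilinear heat equation, self-similar solutions, Lepin
exponent, Liouville theorem, nonuniqueness, shooting

\emph{AMS Classification:} 35K57, 35C06, 35B44, 35J61

\tableofcontents

\section{Introduction}

Let $p>1$. The function $u(x,t)=(T-t)^{-1/(p-1)}w(|x|/\sqrt{T-t})$ is a positive
classical solution of
\[
u_t=\Delta u+u^p,\quad x\in\R^N,\ t<T,
\]
exactly when its profile $w\in C^1[0,\infty)$ satisfies
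\begin{align}
w_{rr}+\Bigl(\frac{N-1}r-\frac r2\Bigr)w_r-\frac w{p-1}+w^p&=0,\quad r>0,\label{w}\\
w_r(0)=0,\quad w&>0.\label{bc}
\end{align}
These profiles describe type-I blowup of radial solutions; see
\cite{Matos,QS}. Below, a \emph{profile} is a solution of \eqref{w}, \eqref{bc}.
The number of profiles depends on the position of $p$ relative to
\[
p_S:=\frac{N+2}{N-2},\qquad p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}},\qquad
p_L:=1+\frac6{N-10},
\]
where $p_S:=\infty$ if $N\le2$, and $p_{JL}=p_L:=\infty$ if $N\le10$.
The constant $\kappa:=(p-1)^{-1/(p-1)}$ is always a profile. For $p>p_S$,
equation \eqref{w} also has the singular solution
\[
\phi_\infty(r):=Lr^{-2/(p-1)},\qquad
L^{p-1}:=\frac2{p-1}\Bigl(N-2-\frac2{p-1}\Bigr).
\]
The \emph{intersection number} of a profile $w$ is the number of zeros of
$w-\phi_\infty$ in $(0,\infty)$.

Giga and Kohn \cite{GK} showed that $\kappa$ is the only profile for $p\le p_S$.
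Infinitely many profiles exist for $p_S<p<p_{JL}$ \cite{Troy,BQ,Lepin}. For
$N=3$, Collot, Rapha\"el and Szeftel \cite{CRS} constructed a locally unique
profile for each large number of oscillations around $\phi_\infty$. For
$p_{JL}\le p<p_L$, Lepin \cite{Lepin} found a nonconstant profile which lies
below $\phi_\infty$ for large $r$; profiles lying above it were studied by
Naito and Senba \cite{NS}. Mizoguchi \cite{M09} excluded nonconstant profiles
for $p>p_L$. The work closest to ours is that of Pol\'a\v cik and Quittner
\cite{PQ}. They proved that the set of profiles is at most countable for all
$p>p_S$, and finite for $p_{JL}<p\le p_L$.

These results leave both endpoints undecided. Finiteness for $p=p_{JL}$ is
conjectured in \cite{PQ}. Nonexistence for $p=p_L$ is asserted in \cite{M10},
but the argument there is incomplete according to \cite{PQ}, and the problem
is listed as open in the recent paper \cite{ISS}. Our first theorem decides
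both cases and replaces countability below $p_{JL}$ by an enumeration.

\begin{theorem}\label{main}
Let $p>p_S$.
\begin{itemize}
\item[(i)] Assume $p<p_{JL}$ and set $\omega:=\frac14\sqrt{4pL^{p-1}-(N-2)^2}$.
There is $k_0$ such that for each integer $k\ge k_0$ exactly one profile $w_k$
has intersection number $k$. All but finitely many profiles are among the
$w_k$, and for some $c>0$
\[
w_k(0)=(c+o(1))\exp\Bigl(\frac{k\pi}{(p-1)\omega}\Bigr)\quad\text{as }k\to\infty.
\]
\item[(ii)] If $p_{JL}\le p<p_L$, the set of profiles is finite.
\item[(iii)] If $p\ge p_L$, then $\kappa$ is the only profile.
\end{itemize}
\end{theorem}

Together with the results quoted above, this shows that nonconstant profiles
exist if and only if $p_S<p<p_L$, and that there are infinitely many if and
only if $p_S<p<p_{JL}$. In (ii) the new case is $p=p_{JL}$, and in (iii) it is
$p=p_L$. Our proof of (iii) is short and covers all $p\ge p_L$ at once.

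One would like to know the exact number of profiles in (ii). For $p>p_{JL}$,
the linearization of \eqref{w} at $\phi_\infty$ has eigenvalues
$\lambda_0<\lambda_1<\dots$, the eigenfunction for $\lambda_k$ has $k$ zeros,
and $\lambda_2<0$ precisely when $p<p_L$ (see \cite[Lemma 2.4]{PQ}).
Statements (i) and (iii) thus suggest the following rule:
\begin{itemize}
\item[(E)] for each $k\ge2$ with $\lambda_k<0$ there is exactly one profile with
intersection number $k$, and there are no other nonconstant profiles.
\end{itemize}
A count of this kind, in terms of a linearized problem, was conjectured for a
related equation by Plech\'a\v c and \v Sver\'ak \cite{PS}. Our second theorem
shows that (E) is false.

\begin{theorem}\label{second}
Let $1<\tau<5/2$. If $N$ is sufficiently large and $p=1+5/(N+\tau)$, then
$p_{JL}<p<p_L$, $\lambda_3<0<\lambda_4$, and at least two different profiles
have intersection number $3$.
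\end{theorem}

These two profiles lie above $\phi_\infty$ for large $r$. With Lepin's profile
we get at least three nonconstant profiles, whereas (E) predicts two. We do
not determine the exact number in (ii), and we do not know whether uniqueness
holds for all even intersection numbers.

Statement (iii) is proved by means of an invariant region, which forces
$w^{1-p}$ to be a convex function of $r^2$ and eventually to grow too fast.
For (i) and (ii) we follow \cite{PQ} in shooting from both $r=0$ and
$r=\infty$. The oscillation mechanism behind (i) is the one used for existence
in \cite{BQ,CRS}; we supplement it with estimates valid for all profiles. For
Theorem \ref{second} we treat $1/N$ as a small parameter. This leads to a
turning point problem, a nonlinear analogue of the resonance of Ackerberg and
O'Malley \cite{AO}, whose solvability condition has two admissible roots.

Section \ref{prelim} contains notation and preliminary estimates.
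Theorem \ref{main}(iii) is proved in Section \ref{lepin}, the rest of Theorem
\ref{main} in Section \ref{near}, and Theorem \ref{second} in
Section \ref{high}.

\section{Notation and preliminaries}\label{prelim}

From now on $p>p_S$. We put
\[
M:=\frac1{p-1},\quad A:=\frac{N-2}2-2M>0,\quad B:=A+M,\quad
s:=\frac{r^2}4,\quad D:=s\frac d{ds}.
\]
Then $L^{p-1}=4MB$, and in terms of $v:=w/\phi_\infty$ equation \eqref{w} reads
\begin{equation}\label{v}
D^2v+(A-s)Dv+f(v)=0,\qquad f(v):=MB(v^p-v).
\end{equation}
Its linearization at $v=1$ is
\[
\cL\psi:=D^2\psi+(A-s)D\psi+B\psi=0,
\]
with the indicial equation $\nu^2+A\nu+B=0$ at $s=0$. One has
$4pL^{p-1}-(N-2)^2=16B-4A^2$, and
\begin{equation}\label{exps}
p<p_{JL}\iff A^2<4B,\qquad p\ge p_L\iff A\ge M+4.
\end{equation}
If $p>p_{JL}$ and $\nu_+$ is the larger indicial root, then
$\lambda_k=k+\nu_+$. We write $\rho(s):=s^Ae^{-s}$, so that
$\rho\cL\psi=D(\rho D\psi)+B\rho\psi$. The letter $K$ denotes positive
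constants, and $X\asymp Y$ means $K^{-1}Y\le X\le KY$.

Let $w(r,\al)$ be the solution of \eqref{w} with $w(0)=\al$, $w_r(0)=0$, and
let $\cS$ be the set of those $\al>0$ for which it is a profile. The next
lemma collects what we use from \cite[Lemmas 2.1, 3.2 and Section 3.3]{PQ};
part of it goes back to \cite{Matos,M09}.

\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] $\cS\subset[\kappa,\infty)$, and every bounded subset of $\cS$ is finite.
\item[(ii)] For each nonconstant profile there is $\ell>0$ such that, as
$r\to\infty$,
\begin{equation}\label{asym}
r^{2M}w\to\ell,\qquad
\frac{w_r}w=-\frac{2M}r+\frac{2(\ell^{p-1}-L^{p-1})}{r^3}+o(r^{-3}).
\end{equation}
\item[(iii)] Given $r_0>0$, there is a family $u(r,\ell)$ of positive solutions
of \eqref{w} on $[r_0,\infty)$, defined and analytic for $\ell$ near $L$, such
that $u(\cdot,L)=\phi_\infty$ and $u_\ell(\cdot,L)$ is a nontrivial solution of
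the linearized equation. Any solution satisfying \eqref{asym} with $\ell$ near
$L$ coincides with $u(\cdot,\ell)$ on $[r_0,\infty)$.
\end{itemize}
\end{lemma}

The following fact is also known; we include its short proof.

\begin{lemma}\label{mono}
Every nonconstant profile satisfies $w_r<0$ for $r>0$.
\end{lemma}

\begin{proof}
We have $w(0)>\kappa$ and $w(\infty)=0$. Let $\varpi:=r^{N-1}e^{-r^2/4}$,
$g:=\kappa-w$, $\psi:=r^2-2N$. Then
\[
\bigl(\varpi(g_r\psi-g\psi_r)\bigr)_r=\varpi(1-c)g\psi,\qquad
c:=\frac{w^p-Mw}{w-\kappa},
\]
and $c<1$ where $g>0$, by convexity. Integration over a component of $\{g>0\}$
shows that $\psi$ changes sign in that component. So there is only one
component, $(r_1,\infty)$. The function $\varpi w_r$ vanishes at $0$ and at
$\infty$, decreases on $(0,r_1)$, and increases on $(r_1,\infty)$. Hence it is
negative.
\end{proof}

Next we show that a profile which is close to $\phi_\infty$ at one suitable
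point remains close to it. Note that $h=v-1$ solves
\begin{equation}\label{h}
D^2h+(A-s)Dh+\beta(v)h=0,\qquad \beta(v):=\frac{f(v)}{v-1},\quad\beta(1):=B.
\end{equation}

\begin{lemma}\label{tail}
There is $s_0\ge1$ with the following property. If a nonconstant profile
satisfies $|h(s_0)|\le1/3$, then
\[
|Dh(s)|\le\frac{s_0}s|h(s)|,\qquad 0<|h(s)|\le3|h(s_0)|\qquad(s\ge s_0).
\]
\end{lemma}

\begin{proof}
Suppose that $v(s_1)\le2$ at some point $s_1$. By Lemma \ref{mono},
$v^{p-1}(s)\le2^{p-1}s/s_1$ for $s\ge s_1$. Hence $0<\beta(v)\le K_1s/s_1$
there, with $K_1=K_1(N,p)$. Take $s_0:=\max\{4K_1,\,2A+4\}$, assume
$s_1\ge s_0$, and set $\gamma:=s_0/s_1\le1$ and $\Phi:=(Dh)^2-\gamma^2h^2$.
At points $s\ge s_1$ where $\Phi>0$ we have
\[
\tfrac12D\Phi=(s-A)(Dh)^2-(\beta+\gamma^2)hDh
\ge\bigl(\tfrac34s-A-1\bigr)(Dh)^2\ge\Phi .
\]
Since $Dh$ is bounded by \eqref{asym}, it follows that $\Phi(s_1)\le0$. So the
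first inequality holds at every $s\ge s_0$ with $v(s)\le2$. Integrating it, we
get $|h(s)|\le e|h(s_0)|<1$, so the restriction $v\le2$ is never violated.
Finally, $h(s)=0$ would imply $Dh(s)=0$ and $w\equiv\phi_\infty$.
\end{proof}

To describe $w(\cdot,\al)$ for large $\al$, put $\La:=\al^{p-1}$,
$\mu:=1/\La$, and $t:=\log(\La s)$. The function $W(r):=\al^{-1}w(r/\sqrt\La,\al)$
solves $\Delta W+W^p=\mu(rW_r/2+MW)$ with $W(0)=1$, so it depends smoothly on
$\mu$ up to $\mu=0$. Accordingly $v=\hat v(t,\mu)$, where $\hat v$ is smooth and
\[
\hat v_{tt}+(A-\mu e^t)\hat v_t+f(\hat v)=0 .
\]
We write $\hat v_0:=\hat v(\cdot,0)$.

\begin{lemma}\label{large}
One has $(\hat v_0,\hat v_0')\to(1,0)$ as $t\to\infty$. As $\al\to\infty$,
$v\to1$ in $C^1_{loc}(0,\infty)$, and $v>0$ on $(0,s_0]$ for all large $\al$.
\end{lemma}

\begin{proof}
The energy $\frac12\hat v_t^2+\int_0^{\hat v}f$ tends to $0$ as $t\to-\infty$
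and decreases while $\mu e^t\le A$. It is therefore negative in that range,
where $\hat v$ stays positive and bounded. For $\mu=0$, the invariance
principle gives the first assertion. Thus for a large fixed $t$ and small
$\mu$ the energy is as close to its minimum as we wish, and it remains so up
to $s=A$. Continuous dependence on the data at $s=A$ completes the proof.
\end{proof}

\section{An invariant region and the proof of Theorem \ref{main}(iii)}\label{lepin}

Assume $p\ge p_L$, so that $\delta_0:=A-M-4\ge0$, and suppose that $w$ is a
nonconstant profile. Put $m:=M+1$ and
\[
\theta:=\frac{Dv}{Mv},\qquad P:=1-\theta=-\frac{Dw}{Mw},\qquad
V:=Bv^{p-1},\qquad y:=\frac{DP}P-\theta .
\]
By Lemma \ref{mono}, $P>0$. If $\eta:=w^{1-p}$, then $P=s\eta_s/\eta$ and
$y=s\eta_{ss}/\eta_s$, so the sign of $y$ is that of $\eta_{ss}$.

Equation \eqref{v} gives $DV=\theta V$ and
$D\theta=B-V-M\theta^2-(A-s)\theta$. Hence
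\begin{equation}\label{Py}
Py=m\theta^2+(A-1-s)\theta+V-B.
\end{equation}
Differentiating \eqref{Py} and then using it to eliminate $V$, we find
\[
D(Py)=\bigl(s+1-A-(2m-1)\theta\bigr)Py+m\theta P^2 .
\]
So $\theta$ and $y$ solve the system
\begin{equation}\label{sys}
D\theta=-P(\theta+y),\qquad Dy=y(s+1-A-2m\theta-y)+m\theta P.
\end{equation}
The functions $w$, $P$, $y$ are smooth in $s$ up to $s=0$. Since $w(0)>\kappa$,
we have $P=P_1s+O(s^2)$ with $P_1>0$. Then $y(0)=0$, and \eqref{sys} yields
\begin{equation}\label{y0}
y=\frac{mP_1}{A+2m}\,s+O(s^2)\quad\text{as }s\to0 .
\end{equation}
At infinity, \eqref{asym} says that $s\theta\to V(\infty)-B$. By \eqref{Py},
\begin{equation}\label{yinf}
\theta\to0,\quad P\to1,\quad y\to0\quad\text{as }s\to\infty.
\end{equation}

Wherever $y>0$, we define
\begin{equation}\label{Xi}
Q:=\frac{m\theta P}y,\qquad \Xi:=\frac{Dy}y=s+1-A-2m\theta-y+Q,
\end{equation}
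and
\[
H:=\Xi+2P-\gamma y,\qquad\gamma:=7+\frac4m .
\]

\begin{lemma}\label{barrier}
At any point where $y>0$ the following statements hold.
\begin{itemize}
\item[(a)] If $\Xi\le1$, then $DH>(1-Q)H$.
\item[(b)] If $\Xi=1$, and $\theta\le0$ or $H\le0$, then $D\Xi>0$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{sys} we get $DQ=-(1-2\theta)(Q+mP)-Q\Xi$. We differentiate the
last expression in \eqref{Xi} and then use \eqref{Xi} to eliminate $s$. The
result is
\begin{equation}\label{DXi}
D\Xi=\delta_0+2+\Xi+y(1-\Xi)+2mPy+m\theta(7-4\theta)-Q(\Xi+2P).
\end{equation}
Next, $DH=D\Xi+2P(\theta+y)-\gamma y\Xi$. Here we substitute
\[
2+\Xi=H+2\theta+\gamma y,\qquad Q(\Xi+2P)=QH+(7m+4)\theta P .
\]
Since $2\theta+2\theta P+m\theta(7-4\theta)-(7m+4)\theta P=(3m+2)\theta^2$, we
obtain
\[
DH=\delta_0+(1-Q)H+(3m+2)\theta^2+2(m+1)Py+(\gamma+1)y(1-\Xi).
\]
This proves (a). If $\Xi=1$, then \eqref{DXi} becomes
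\begin{equation}\label{DXi1}
D\Xi=\delta_0+3+m\Bigl[2Py+\theta(7-4\theta)-\frac{\theta P(1+2P)}y\Bigr].
\end{equation}
Let $\theta=-a\le0$. By the inequality between the arithmetic and geometric
means, the bracket is at least $2(1+a)\sqrt{2a(3+2a)}-a(7+4a)$. This is
nonnegative, because
\[
8a(1+a)^2(3+2a)-a^2(7+4a)^2=24a+15a^2 .
\]
If $\theta>0$ and $H\le0$, then $(1+2P)/y\le\gamma$, and \eqref{DXi1} gives
\[
D\Xi\ge3+m\theta(7-4\theta)-(7m+4)\theta P=3+3m\theta^2-4\theta(1-\theta)\ge2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We claim that
\begin{equation}\label{region}
y>0\quad\text{and}\quad\max\{H,\,\Xi-1\}>0\qquad(s>0).
\end{equation}
By \eqref{y0}, $y>0$ for small $s$ and $H\to1$ as $s\to0$. So \eqref{region}
holds on a maximal interval $(0,s^*)$. Suppose $s^*<\infty$. On this interval
$Dy/y=\Xi>-2P$, hence $y(s^*)>0$ and $\max\{H,\Xi-1\}=0$ at $s^*$. By Lemma
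\ref{barrier}, each of the functions $H$, $\Xi-1$ that vanishes at $s^*$ has a
positive derivative there. Thus both are negative just to the left of $s^*$, a
contradiction. This proves \eqref{region}.

By \eqref{yinf} and \eqref{Xi}, there is $s_1$ such that for $s\ge s_1$ the
inequality $\Xi\le1$ implies $Q\le0$, that is, $\theta\le0$. If $\Xi\le1$
throughout $[s_1,\infty)$, then $0<H\le1+2P$ and $DH>H$ on this interval,
which is impossible. So $\Xi(s_2)>1$ for some $s_2\ge s_1$. By Lemma
\ref{barrier}(b), $\Xi$ cannot return to the value $1$. Hence $y$ is positive
and increasing on $[s_2,\infty)$, contrary to \eqref{yinf}.
\end{proof}

\section{Solutions near $\phi_\infty$ and the proof of Theorem
\ref{main}(i), (ii)}\label{near}

We set $G(v):=f(v)-B(v-1)$, so that \eqref{v} becomes $\cL(1-v)=G(v)$. By
convexity, $G(v)>0$ for $v\ne1$, and $G(v)\sim\frac12pB(v-1)^2$ as $v\to1$.

\subsection{The case $p=p_{JL}$}

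For $p_{JL}<p<p_L$, statement (ii) is \cite[Theorem 1.1(ii)]{PQ}. So let
$p=p_{JL}$. By Lemma \ref{known}(i), it suffices to show that $\cS$ is bounded.
The use of a divergent cubic integral at the end of the proof is borrowed from
\cite[Section 4, Step 4]{PQ}.

Now $-A/2$ is a double indicial root. The equation $\cL\psi=0$ has a solution
$\psi=s^{-A/2}(1+O(s))$, and every solution which is not a multiple of $\psi$
behaves like a nonzero multiple of $\psi\log s$ as $s\to0$. Fix $s_1<s_0$ such
that $\psi>0$ on $(0,s_1]$.

Suppose that $\al_n\in\cS$, $\al_n\to\infty$. Let $v_n$ be the corresponding
solutions of \eqref{v}, and set
\[
g_n:=1-v_n,\qquad \ve_n:=|g_n(s_1)|+|Dg_n(s_1)|>0 .
\]
By Lemma \ref{large}, $\ve_n\to0$. Since $g_n$ and $Dg_n$ are bounded near
$s=0$ and $A>0$, we have
\begin{equation}\label{wr}
\rho\,(\psi Dg_n-g_nD\psi)(s)=\int_0^s\rho\,\psi\,G(v_n)\,\frac{ds}s .
\end{equation}
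So $g_n/\psi$ increases on $(0,s_1]$, starting from the limit $0$. It follows
that $0<g_n\le K\ve_n\psi$ on $(0,s_1]$.

By \eqref{h} and Lemma \ref{large}, a subsequence of $g_n/\ve_n$ converges in
$C^1_{loc}(0,\infty)$ to a nontrivial solution of $\cL g=0$. The last bound
shows that the limit is $c\psi$ with $c>0$. Lemma \ref{tail} now gives
$|g_n|+|Dg_n|\le K\ve_n$ on $[s_1,\infty)$, and so $\psi$ and $D\psi$ are
bounded there too. Letting $s\to\infty$ in \eqref{wr}, we obtain
\[
\int_0^{s_1}\rho\,\psi\,\frac{G(v_n)}{\ve_n^2}\,\frac{ds}s
=-\int_{s_1}^\infty\rho\,\psi\,\frac{G(v_n)}{\ve_n^2}\,\frac{ds}s\le K .
\]
By Fatou's lemma, $\int_0^{s_1}\rho\psi^3\,ds/s<\infty$. This is absurd, since
$\rho\psi^3\sim s^{-A/2}$ as $s\to0$. Statement (ii) is proved.

\subsection{The case $p<p_{JL}$}

Here $\nu:=-A/2+i\omega$ is an indicial root. Let $\Psi=s^\nu(1+O(s))$ be the
corresponding solution of $\cL\Psi=0$. Its Wronskian identity is
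$\rho\im(\bar\Psi D\Psi)=\omega$. So for any real function $g$ we can define a
complex amplitude $a[g](s)$ by
\[
g=\re(a[g]\Psi),\qquad Dg=\re(a[g]D\Psi).
\]
On $(0,s_0]$ one has
\begin{equation}\label{amp}
|a[g]|\asymp s^{A/2}(|g|+|Dg|),\qquad |Da[g]|\le Ks^{A/2}|\cL g| .
\end{equation}
Let $v$ correspond to $w(\cdot,\al)$, $\La=\al^{p-1}$, and put
\[
h:=v-1,\qquad z:=\La\partial_\La v,\qquad \zeta(\La):=a[h](s_0).
\]
Note that $\La\zeta'(\La)=a[z](s_0)$.

\begin{lemma}\label{spiral}
There is $a_*\in\mathbb C\setminus\{0\}$ such that, as $\La\to\infty$,
\[
\zeta(\La)=\La^\nu(a_*+o(1)),\qquad\La\zeta'(\La)=\La^\nu(\nu a_*+o(1)).
\]
\end{lemma}

\begin{proof}
We have $\cL h=-G(v)$ and $\cL z=(B-f'(v))z$. Thus, as long as $|h|\le1/2$,
\eqref{amp} gives
\begin{equation}\label{gron}
|Da[g]|\le K|h|\,|a[g]|\quad(g=h,z),\qquad |h|\le Ks^{-A/2}|a[h]| .
\end{equation}
Set $h_0:=\hat v_0-1$, $z_0:=\hat v_0'$, and $\epsilon(t):=|h_0(t)|+|z_0(t)|$.
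By Lemma \ref{large}, $\epsilon(t)\to0$ as $t\to\infty$. Fix a large $t$ and
let $s_t:=e^t/\La$. For large $\La$, $|h|+|Dh|\le2\epsilon(t)$ at $s_t$. A
continuation argument based on \eqref{gron} shows that
$|a[h]|\le2|a[h](s_t)|$ and $|h|\le K\epsilon(t)(s_t/s)^{A/2}$ on $[s_t,s_0]$.
Consequently,
\begin{equation}\label{prop}
a[g](s_0)=a[g](s_t)\bigl(1+O(\epsilon(t))\bigr)\qquad(g=h,z),
\end{equation}
with a constant independent of $t$ and $\La$.

Define $a_0[\cdot](t)$ in the same way as $a[\cdot]$, with $e^{\nu t}$ and
$d/dt$ in place of $\Psi$ and $D$. Since $z=\hat v_t-\mu\hat v_\mu$, for fixed
$t$ we have
\[
\La^{-\nu}a[h](s_t)\to a_0[h_0](t),\qquad
\La^{-\nu}a[z](s_t)\to a_0[z_0](t)\qquad\text{as }\La\to\infty .
\]
The argument leading to \eqref{prop}, applied to the autonomous equation for
$\hat v_0$, shows that $a_0[h_0](t)$ and $a_0[z_0](t)$ have nonzero limits
$a_*$ and $b_*$ as $t\to\infty$. Finally,
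$z_0=h_0'=\re(\nu a_0[h_0]e^{\nu t})$, so
$\re((b_*-\nu a_*)e^{i\omega t})\to0$ and $b_*=\nu a_*$. We conclude by
letting first $\La\to\infty$ and then $t\to\infty$ in \eqref{prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $u$ from Lemma \ref{known}(iii), with $r_0^2<4s_0$. For $\ell$ near $L$,
the points $a[u(\cdot,\ell)/\phi_\infty-1](s_0)$ form a regular analytic arc
$\Gamma$ through $0$. For large $\al$,
\begin{equation}\label{match}
\al\in\cS\iff\zeta(\La)\in\Gamma .
\end{equation}
Indeed, if $\zeta(\La)\in\Gamma$, then $w(\cdot,\al)$ is positive up to $s_0$
and continues as one of the positive solutions $u(\cdot,\ell)$. Conversely, if
$\al\in\cS$ is large, then $\ell$ in \eqref{asym} is close to $L$ by Lemmas
\ref{tail} and \ref{large}, so $w(\cdot,\al)=u(\cdot,\ell)$.

Near $0$, the two halves of $\Gamma$ have polar equations
$\arg\zeta=\varphi_\pm(|\zeta|)$, where $\varphi_\pm$ are $C^1$ up to $0$ and
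$\varphi_+(0)-\varphi_-(0)=\pi$. Let $\Theta(\La)$ be a continuous argument of
$\zeta(\La)$. By Lemma \ref{spiral}, $\Theta=\omega\log\La+\text{const}+o(1)$.
Moreover, the derivatives of $\Theta$ and of $\Theta-\varphi_\pm(|\zeta|)$
with respect to $\log\La$ tend to $\omega$. So the large values of $\La$
satisfying \eqref{match} form an increasing sequence $\La_j$ with
\begin{equation}\label{Laj}
\omega\log\La_j=j\pi+\text{const}+o(1).
\end{equation}

It remains to count intersections. For $\La=\La_j$, Lemma \ref{tail} shows
that $h$ has no zeros in $[s_0,\infty)$ and that $|Dh(s_0)|\le|h(s_0)|$. The
latter keeps $\arg(\zeta\Psi(s_0))$ at a fixed distance from
$\pi/2+\pi\mathbb Z$. As $\La$ goes from $\La_j$ to $\La_{j+1}$, $\Theta$
increases monotonically by $\pi+o(1)$. Hence $h(s_0)=\re(\zeta\Psi(s_0))$
vanishes for exactly one $\La\in(\La_j,\La_{j+1})$. For this $\La$ the number
$\zeta\Psi(s_0)$ is purely imaginary, so at $s_0$
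\[
\frac z{Dh}=\frac{\im(\La\zeta'/\zeta)}{\im(D\Psi/\Psi)}>0 .
\]
Thus a zero of $h$ enters $(0,s_0)$ as $\La$ increases. All zeros of $h$ are
simple, and $h\to-1$ as $s\to0$ locally uniformly in $\La$, so no other zeros
appear or disappear. Therefore the intersection number grows by exactly one
from $\La_j$ to $\La_{j+1}$ for all large $j$. By Lemma \ref{known}(i), only
finitely many profiles remain. Relabeling the sequence and using \eqref{Laj},
we obtain statement (i).
\end{proof}

\section{High dimensions and the proof of Theorem \ref{second}}\label{high}

Let $p=1+5/(N+\tau)$ and $\delta:=\tau+2\in(3,9/2)$. Then
\[
A=\frac{N-10-4\tau}{10},\qquad M=2A+\delta,\qquad B=3A+\delta .
\]
For large $N$, the polynomial $\nu^2+A\nu+B$ is positive at $\nu=-3$ and
negative at $\nu=-4$. With \eqref{exps}, this gives $p_{JL}<p<p_L$ and
$\lambda_3<0<\lambda_4$.

Put $\ve:=1/A$, $\xi:=\log(s/A)$, $\sigma:=e^\xi-1$, and $U:=(p-1)\log v$.
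With primes denoting $\xi$-derivatives, equation \eqref{v} becomes
\begin{equation}\label{U}
\mathcal N(U):=\ve U''+(2+\delta\ve)U'^2-\sigma U'+(3+\delta\ve)(e^U-1)=0,
\quad\xi\in\R .
\end{equation}
We shall find two solutions with exactly three zeros which are regular at
$r=0$. In this section, constants do not depend on $\ve$. All estimates are
uniform for the parameter $C$ below in a compact subset of $(0,1/12)$.

\step{STEP 1: The limit equation.}

\begin{lemma}\label{limit}
For $0<C<1/12$, the equation
\begin{equation}\label{U0}
2U_0'^2-\sigma U_0'+3(e^{U_0}-1)=0
\end{equation}
has a solution on $\R$, smooth in $(\xi,C)$, with the following properties.
\begin{itemize}
\item[(a)] $U_0=C\xi^3+c_4\xi^4+c_5\xi^5+O(\xi^6)$ as $\xi\to0$, where
\[
c_4=18C^2-\tfrac32C,\qquad c_5=432C^3-54C^2+\tfrac54C .
\]
\item[(b)] For $\xi\ne0$ one has $U_0'>0$, and $b_0:=4U_0'-\sigma$ satisfies
$-b_0\sgn\xi\asymp|\sigma|$.
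\item[(c)] $U_0',U_0''=O(e^{-\xi})$ as $\xi\to\infty$, and
$1-U_0',\,U_0'',\,e^{U_0}=O(e^\xi)$ as $\xi\to-\infty$.
\item[(d)] $\phi_0:=\partial_CU_0$ satisfies
$\phi_0\sgn\xi\asymp\min\{1,|\xi|^3\}$, and $\phi_0',\phi_0''=O(e^{-|\xi|})$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating \eqref{U0} and eliminating $e^{U_0}$ leads to the following
equation for $\theta=U_0'$:
\begin{equation}\label{abel}
\frac{d\theta}{d\sigma}=
\frac{\theta(1-\theta)(2+2\theta-\sigma)}{(1+\sigma)(\sigma-4\theta)} .
\end{equation}
The substitution $\theta=\sigma^2c(\sigma)$ turns it into
\[
\frac{dc}{d\sigma}=\frac c\sigma\Bigl[
\frac{(1-\sigma^2c)(2+2\sigma^2c-\sigma)}{(1+\sigma)(1-4\sigma c)}-2\Bigr],
\]
whose right-hand side is analytic near $\sigma=0$. We take the solution with
$c(0)=3C<1/4$.

The function $\bar\theta:=\sigma^2/(4(1+\sigma))$ satisfies
$4\bar\theta<\sigma$ and $\bar\theta\le4/5$ on $(0,4]$. It is a strict
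supersolution of \eqref{abel} there: this amounts to
\[
(4+4\sigma-\sigma^2)(4+2\sigma-\sigma^2)<8(1+\sigma)(2+\sigma),
\]
that is, to $\sigma^4-6\sigma^3<8\sigma^2$. So $0<\theta<\bar\theta$ on
$(0,4]$. For $\sigma\ge4$, \eqref{abel} shows that $\theta$ decreases and
remains positive. Also $\theta'/\theta=-(1-\theta)(1+O(e^{-\xi}))$, so
$\theta$ decays exponentially in $\xi$, and then
$\theta,\theta'=O(e^{-\xi})$. For $-1<\sigma<0$, $\theta$ stays in $(0,1)$ and
increases as $\sigma$ decreases. The quantity
\[
\frac{(1-\theta)'}{1-\theta}=\frac{\theta(2+2\theta-\sigma)}{4\theta-\sigma}
\]
has a positive lower bound for $\xi\le-1$ and equals $1+O(1-\theta+e^\xi)$.
Hence $1-\theta,\theta'=O(e^\xi)$.

Define $U_0:=\int_0^\xi\theta\,d\xi$. The left-hand side $Z$ of \eqref{U0}
satisfies $Z'=\theta Z$ and $Z(0)=0$, so \eqref{U0} holds. Properties (b), (c)
have been established, and (a) follows by comparing coefficients in
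\eqref{U0}. Finally, $\phi_0=\xi^3+O(\xi^4)$ and
$b_0\phi_0'+3e^{U_0}\phi_0=0$. By (b) and (c), $e^{U_0}/b_0$ and its derivative
are $O(e^{-|\xi|})$ for $|\xi|\ge1$. This gives (d).
\end{proof}

\step{STEP 2: An approximate solution.}

Let $\chi$ be a smooth function supported in $(-1,1)$ and equal to $1$ near
$0$. Set
\[
\tilde U:=U_0+\chi\,(\ve U_1+\ve^2d_0),\qquad U_1:=d_1\xi+d_2\xi^2,
\]
where
\[
d_1:=-3C,\qquad d_2:=\tfrac{33}2C-180C^2,\qquad d_0:=-\tfrac23(d_2+d_1^2).
\]
We expand $\cR:=\mathcal N(\tilde U)$ near $\xi=0$. The coefficient of $\ve$ is
\[
U_0''+b_0U_1'+3e^{U_0}U_1+\delta(U_0'^2+e^{U_0}-1),
\]
and $b_0=-\xi+(12C-\frac12)\xi^2+(16c_4-\frac16)\xi^3+O(\xi^4)$. So $\cR$ has no
term $\ve\xi^0$, and the coefficients of $\ve\xi$, $\ve\xi^2$, and $\ve^2\xi^0$
are
\[
6C+2d_1,\qquad 12c_4+(12C-\tfrac12)d_1+d_2,\qquad 2d_2+2d_1^2+3d_0 .
\]
All three vanish. The coefficient of $\ve\xi^3$ is
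\begin{equation}\label{g}
\begin{aligned}
g(C)&:=20c_5+(24C-1)d_2+(16c_4-\tfrac16)d_1+\delta C\\
&\phantom:=C\,(3456C^2-432C+9+\delta)
=C\Bigl(3456\bigl(C-\tfrac1{16}\bigr)^2+\delta-\tfrac92\Bigr).
\end{aligned}
\end{equation}
Since $3<\delta<9/2$, \emph{the function $g$ has two simple zeros in
$(1/24,1/12)$}. With some polynomial $g_1$, we have
\begin{equation}\label{R}
\cR=\ve g(C)\xi^3+\ve^2g_1(C)\xi+O\bigl(\ve(\xi^2+\ve)^2\bigr)\qquad(|\xi|\le1),
\end{equation}
and this expansion may be differentiated with respect to $C$.

The linearization of $\mathcal N$ at $\tilde U$ is
\[
\cM E:=\ve E''+bE'+aE,\qquad b:=2(2+\delta\ve)\tilde U'-\sigma,\quad
a:=(3+\delta\ve)e^{\tilde U}.
\]
Note that $b=b_0+O(\ve)$ on $\R$. The function $\phi:=\partial_C\tilde U$
satisfies $\cM\phi=\partial_C\cR$. We use the weights
\[
q:=\min\{1,|\xi|+\sqrt\ve\},\qquad n:=\min\{1,e^\xi\}.
\]
For $|\xi|\ge1$ one has $\cR=\ve[U_0''+\delta(U_0'^2+e^{U_0}-1)]$. Thus Lemma
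\ref{limit} and \eqref{R} give, on all of $\R$,
\begin{equation}\label{est}
|\cR|+|\cM\phi|\le K\ve q^3n,\quad |\phi|\le Kq^3,\quad
|\phi'|\le Kq^2e^{-|\xi|},\quad 0<a\le Kn .
\end{equation}
Fix a large $R>2$. For small $\ve$ and $|\xi|\ge R\sqrt\ve$, the same lemma
yields
\begin{equation}\label{outer}
\tilde U\sgn\xi\ge\frac{q^3}K,\qquad\phi\sgn\xi\ge\frac{q^3}K,\qquad
-\hat b\sgn\xi\ge\frac{|\sigma|}K,
\end{equation}
where $\hat b:=b+2\ve\phi'/\phi$. In the variable $\eta:=\xi/\sqrt\ve$ we have,
in $C^1_{loc}(\R)$ as $\ve\to0$,
\begin{equation}\label{inner}
\ve^{-3/2}\tilde U\to C(\eta^3-3\eta),\qquad\ve^{-3/2}\phi\to\eta^3-3\eta .
\end{equation}

\step{STEP 3: Shooting from $r=0$ and from $r=\infty$.}

Write $l:=\log(1/\ve)$.

\begin{lemma}\label{shoot}
For small $\ve$, equation \eqref{U} has solutions $U^\pm=\tilde U+E^\pm$ on the
half-lines $\{\pm\xi\ge0\}$, depending continuously on $C$ in $C^1_{loc}$, such
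that
\begin{equation}\label{E}
|E^\pm|\le K\ve l\,q^3,\qquad|(E^\pm)'|\le K\ve l\,q^2e^{-|\xi|}.
\end{equation}
\end{lemma}

\begin{proof}
The equation for $E$ is
\begin{equation}\label{Eeq}
\cM E=-\cR-\cQ(E),\qquad\cQ(E):=(2+\delta\ve)E'^2+a(e^E-1-E).
\end{equation}
On $\{\pm\xi\ge R\sqrt\ve\}$ we seek $E=\phi Z$ with
$Z(\xi)=\int_{\pm\infty}^\xi Y$. Then \eqref{Eeq} becomes
\[
\ve Y'+\hat bY=F[Y]:=-\frac{\cR+Z\cM\phi+\cQ(\phi Z)}\phi ,
\]
and it suffices to solve
\begin{equation}\label{fix}
Y(\xi)=\frac1\ve\int_{\pm\infty}^\xi
\exp\Bigl(\frac1\ve\int_\xi^{\xi_1}\hat b\Bigr)F[Y](\xi_1)\,d\xi_1 .
\end{equation}
We use the norm $\|Y\|:=\sup q\,e^{|\xi|}|Y|$. Because of the sign of $\hat b$,
the right-hand side of \eqref{fix} is bounded in modulus by the supremum of
$|F/\hat b|$ between $\xi$ and $\pm\infty$. Moreover,
$n/|\hat b|\le Ke^{-|\xi|}/q$, and the last function decreases with $|\xi|$.
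So the norm of the right-hand side is at most $K\sup|F|/n$.

By \eqref{est}, we have
\[
|Z|\le Kl\|Y\|,\qquad|E|\le Kl\|Y\|q^3,\qquad|E'|\le Kl\|Y\|q^2e^{-|\xi|}.
\]
Hence, on a ball $\|Y\|\le K_0\ve$ and for small $\ve$,
\[
|F[Y]|\le Kn\bigl(\ve+\ve l\|Y\|+l^2\|Y\|^2\bigr),
\]
\[
|F[Y_1]-F[Y_2]|\le Kn(1+K_0)\ve l^2\|Y_1-Y_2\|,
\]
with $K$ independent of $K_0$. If $K_0$ is large and then $\ve$ is small,
\eqref{fix} defines a contraction of this ball. The fixed point satisfies
\eqref{E}. Its continuity in $C$ follows from uniqueness and dominated
convergence.

It remains to continue the solutions over $|\eta|\le R$. There
$\hat E:=E/(\ve^{5/2}l)$ solves
\[
\hat E_{\eta\eta}+\ve^{-1/2}b\,\hat E_\eta+a\hat E
=O(1)+O(\ve^{3/2}l)(\hat E^2+\hat E_\eta^2).
\]
The coefficients and the Cauchy data at $\eta=\pm R$ are bounded. Gronwall's
inequality bounds $\hat E$ and $\hat E_\eta$ up to $\eta=0$, which gives
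\eqref{E} in this region.
\end{proof}

By Lemma \ref{limit}(c) and \eqref{E}, $(U^-)'=1+O(e^\xi)$ as $\xi\to-\infty$.
Therefore $w=\phi_\infty e^{MU^-}$ has a finite positive limit at $r=0$, and
$w_r=O(r)$. So we obtain a profile whenever a solution $U^-$ and a solution
$U^+$, possibly with different values of $C$, have the same Cauchy data at
$\xi=0$.

\step{STEP 4: The Cauchy data at the turning point.}

Let $\varrho:=\exp(\ve^{-1}\int_0^\xi b)$. Since $b=b_0+O(\ve)$, Lemma
\ref{limit} shows that $\varrho\le Ke^{-|\eta|/K}$, and that
$\varrho\to e^{-\eta^2/2}$ for fixed $\eta$. By \eqref{Eeq}, $E=E^\pm$ satisfies
\[
\ve\bigl(\varrho(E'\phi-E\phi')\bigr)'
=-\varrho\,\bigl(\phi\cR+\phi\cQ(E)+E\cM\phi\bigr).
\]
We integrate from $0$ to $\pm\infty$. By \eqref{est}, \eqref{E}, and
$q\le\sqrt\ve(1+|\eta|)$, the last two terms contribute $O(\ve^{11/2}l)$. For
the first one we use \eqref{R}, \eqref{inner}, and dominated convergence:
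\begin{align*}
\ve(E'\phi-E\phi')(0)
&=\ve^{9/2}\int_0^{\pm\infty}e^{-\eta^2/2}(\eta^3-3\eta)(g\eta^3+g_1\eta)\,d\eta
+o(\ve^{9/2})\\
&=\pm3\sqrt{2\pi}\,g(C)\,\ve^{9/2}+o(\ve^{9/2}).
\end{align*}
Now $\phi'(0)=-3\ve$, $\phi(0)=O(\ve^2)$, and $E'(0)=O(\ve^2l)$. So the
left-hand side equals $3\ve^2E(0)+O(\ve^5l)$, and we arrive at
\begin{equation}\label{data}
\begin{aligned}
U^\pm(0)&=\ve^2d_0(C)\pm\sqrt{2\pi}\,g(C)\,\ve^{5/2}+o(\ve^{5/2}),\\
(U^\pm)'(0)&=-3C\ve+O(\ve^2l).
\end{aligned}
\end{equation}

\step{STEP 5: Matching and the number of intersections.}

Choose two disjoint compact intervals in $(1/24,1/12)$, each containing one
zero of $g$ in its interior, and let $I$ be either of them. For
$(C,\vartheta)\in I\times[-1,1]$, take $U^+$ with the parameter $C$ and $U^-$
with the parameter $C+\ve^{3/4}\vartheta$. By \eqref{data},
\begin{align*}
\ve^{-5/2}(U^+-U^-)(0)&=2\sqrt{2\pi}\,g(C)+o(1),\\
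\ve^{-7/4}(U^+-U^-)'(0)&=3\vartheta+o(1),
\end{align*}
uniformly on the rectangle. The function $g$ has opposite signs at the ends of
$I$. For small $\ve$, the Poincar\'e--Miranda theorem thus provides a point
$(C,\vartheta)$ at which both differences vanish. This gives a solution $U$ of
\eqref{U} on $\R$, and hence a profile. The two intervals give different
profiles, because $U'(0)=-3C\ve+o(\ve)$.

By \eqref{outer} and \eqref{E}, $U$ has the sign of $\xi$ for
$|\xi|\ge R\sqrt\ve$. By \eqref{inner} and \eqref{E}, the difference
$\ve^{-3/2}U-C(\eta^3-3\eta)$ tends to $0$ in $C^1[-R,R]$. Hence $U$ has
exactly three zeros, that is, both profiles have intersection number $3$.
Since $\ve\to0$ as $N\to\infty$, Theorem \ref{second} is proved.

\end{document}
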